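\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cc}{\mathfrak c}
\newcommand{\setsep}{:\;}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title[Equilateral sets in large Banach spaces]{Every Banach space of density greater than the continuum contains an infinite equilateral set}
\author{Claude}
\date{Autonomous unpublished manuscript}

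\subjclass[2020]{46B20, 46B26 (primary), and 46B03, 46B04, 03E35 (secondary)}
\keywords{equilateral set, nonseparable Banach space, equivalent norm}

\begin{abstract}
Koszmider and Wark found a Banach space of density continuum without infinite equilateral sets and asked whether the density of such a space can be larger. We prove in ZFC, with no assumption on the norm, that it cannot. For infinite equilateral sets this replaces Terenzi's bound $2^{\cc}$ by the optimal bound $\cc$. We also show that, consistently, there is a nonseparable Banach space which has no uncountable equilateral set under any equivalent norm. This answers another question of the same authors.
\end{abstract}
\maketitle

We study how large a Banach space must be before its size alone forces it to contain infinitely many equidistant points. Given $r>0$, a subset of a Banach space is \emph{$r$-equilateral} if any two of its distinct points are at distance $r$. It is \emph{equilateral} if it is $r$-equilateral for some $r>0$.

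Every infinite-dimensional Banach space contains arbitrarily large finite equilateral sets, by Brass \cite{Brass} and Dekster \cite{Dekster}. Infinite ones exist in spaces containing $c_0$ \cite{MV} and in uniformly smooth spaces \cite{FOSS}. They do not exist in Terenzi's renorming of $\ell_1$ \cite{T89}; see \cite{GM} for further separable examples. Terenzi also deduced from the Erd\H os--Rado theorem that a space of density greater than $2^\cc$ contains an infinite, even uncountable, equilateral set. In the opposite direction, Koszmider and Wark \cite{KW} renormed $\ell_1([0,1])$ so that all its equilateral sets are finite. At the end of their introduction they point out that the densities in between remain undecided, even for renormings of $\ell_1(\kappa)$.

\begin{question}[\cite{KW}]\label{q:gap}
Is there a Banach space $X$ with $\cc<\dens X\leq 2^\cc$ which contains no infinite equilateral set?
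\end{question}

Our main theorem gives a complete answer.

\begin{theorem}\label{t:main1}
Every Banach space $X$ with $\dens X>\cc$ contains an infinite equilateral set.
\end{theorem}

The example from \cite{KW} shows that the bound is optimal. Unlike Terenzi's theorem, Theorem~\ref{t:main1} fails for metric spaces (Example~\ref{e:metric}), so its proof has to use the geometry of the norm.

The same paragraph of \cite{KW} contains a second question, which appears also in \cite{K18} and \cite{K21}: can a nonseparable Banach space fail to have uncountable equilateral sets under all equivalent norms? As noted in \cite{KW}, the results of \cite{MV} and \cite{Tod} show that consistently it cannot. We prove that the other answer is consistent too.

\begin{theorem}\label{t:main2}
It is relatively consistent with ZFC that there is a Banach space $X$ of density $\omega_1$ with the following property. For every $d\in\N$, every equivalent norm on $X^d$ and every uncountable bounded set $A\subset X^d$,
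\[
\inf\{\|x-y\|\setsep x,y\in A,\ x\neq y\}\leq\tfrac12\diam A .
\]
In particular, no equivalent norm on $X$ admits an uncountable equilateral set.
\end{theorem}

The idea of choosing a suitable level in the proof of Theorem~\ref{t:main1} comes from the work of C\'uth, Kurka and Vejnar on spaces $C(K)$ \cite[Theorems 6 and 11]{CKV}. They enlarge a family of functions while preserving a side condition. A small family cannot separate the points of $K$, and a pair which is not separated provides the next member. In their Theorem 6 the side condition requires a level which is not a local maximum, and if no such level exists, an equilateral set appears for a different reason.

We work with the distance functions on $X$. In Section~\ref{s:twins}, their failure to separate points yields many ``twins'' of a single vector $e$. Either infinitely many twins have the same distance to $e$, and then they form an equilateral set, or these distances take uncountably many values. In Section~\ref{s:equilateral} we use the second alternative to add one point at a time. Our side condition is the linear independence of certain norming functionals. To preserve it, we move to a level which is not a point of strict local extremum of any of countably many auxiliary functions. The one situation in which this step is unavailable is handled by a fixed point argument.

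Several tools are borrowed from elsewhere. The construction of twins is the end-homogeneity step in the proof of the Erd\H os--Rado theorem \cite{ER}. Fixed point theorems were used to equalize distances in \cite{Brass,SV,MV}. An inverse function theorem was used for this purpose in \cite{FOSS}, under the assumption of uniform smoothness. Theorem~\ref{t:main2}, proved in Section~\ref{s:renorm}, is independent of the rest of the paper and rests on a forcing technique of Lopez-Abad and Todorcevic \cite{LAT}. The last section contains a corollary and two questions.

\section{Preliminaries}

All spaces are real. The cardinality of the continuum is $\cc$, and $\dens X$ is the least cardinality of a dense subset of $X$. A functional $g\in X^*$ \emph{norms} a vector $x$ if $\|g\|\leq1$ and $g(x)=\|x\|$. For set theory we refer to \cite{Kunen}.

Let $E$ be a finite-dimensional vector space with a fixed Euclidean norm $|\cdot|$, and let $\varphi\colon E\to\R$ be convex. Then $\varphi$ is locally Lipschitz. Its subdifferential $\partial\varphi(p)$ and its directional derivative are related by
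\[
\varphi'(p;w):=\lim_{t\to0+}\frac{\varphi(p+tw)-\varphi(p)}{t}=\max\{g(w)\setsep g\in\partial\varphi(p)\}.
\]
The limit is uniform for $w$ in a compact set. If $N$ is a seminorm, then $\partial N(p)$ consists of the linear functionals $g\leq N$ with $g(p)=N(p)$. We need three more facts.
\begin{itemize}
\item[(C1)] If convex functions $\varphi_k\colon E\to\R$ converge to $\varphi$ pointwise, then they converge locally uniformly. If moreover $p_k\to p$ and $g_k\in\partial\varphi_k(p_k)$, then $(g_k)$ is bounded and its cluster points belong to $\partial\varphi(p)$. See \cite[Theorems 10.8 and 24.5]{Rock}.
\item[(C2)] For $q,q'\in E$ there are a point $\xi$ of the segment $[q,q']$ and $g\in\partial\varphi(\xi)$ with $\varphi(q)-\varphi(q')=g(q-q')$. This is the mean value theorem for convex functions \cite[Chapter D]{HL}.
\item[(C3)] Let $t_k\to0+$ and $p_k=p+t_kw+o(t_k)$. Then $\varphi(p_k)=\varphi(p)+t_k\varphi'(p;w)+o(t_k)$. If $g_k\in\partial\varphi(p_k)$ and $g_k\to g$, then $g(w)=\varphi'(p;w)$.
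\end{itemize}
The first part of (C3) holds because $\varphi$ is locally Lipschitz. For the second part, divide $g_k(p_k-p)\geq\varphi(p_k)-\varphi(p)$ by $t_k$ to get $g(w)\geq\varphi'(p;w)$, and recall that $g\in\partial\varphi(p)$.

\begin{definition}
Let $f=(f_1,\dots,f_m)$ be a tuple of convex functions on $E$, and let $V\subset E$ be a subspace of dimension $m$. We call $f$ \emph{$V$-regular at $p$} if
\[
V\cap\ker g_1\cap\dots\cap\ker g_m=\{0\}
\]
for every choice of $g_i\in\partial f_i(p)$, $i\leq m$.
\end{definition}

Directional derivatives of tuples are taken coordinatewise, and on $\R^m$ the symbol $|\cdot|$ denotes the maximum norm. The next lemma is a variant of Clarke's inverse function theorem \cite{Clarke}.

\begin{lemma}\label{l:implicit}
Let $f$ be $V$-regular at $p$.
\begin{enumerate}[(a)]
\item There are an open set $U\ni p$, a constant $C$ and a continuous map $\pi\colon U\to E$ such that, for $q\in U$, the tuple $f$ is $V$-regular at $\pi(q)$ and
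\[
\pi(q)\in q+V,\qquad f(\pi(q))=f(p),\qquad |\pi(q)-q|\leq C|f(q)-f(p)|.
\]
Moreover, $\pi(q)=\pi(q')$ whenever $q,q'\in U$ and $q-q'\in V$.
\item For every $w\in E$ there is $v\in V$ with $f'(p;w+v)=0$.
\item Let $f^k$ be $m$-tuples of convex functions converging pointwise to $f$. Then for large $k$ there are $p_k\in p+V$ such that $p_k\to p$, $f^k(p_k)=f(p)$ and $f^k$ is $V$-regular at $p_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $m=0$ is trivial, so let $m\geq 1$, and let $f^k$ be as in (c). There are $c,\rho>0$ such that, for all large $k$,
\[
\max_i|g_i(v)|\geq c|v|\quad\text{whenever } v\in V,\ g_i\in\partial f_i^k(\xi_i),\ |\xi_i-p|\leq2\rho .
\]
Otherwise (C1) and compactness would give a unit vector of $V$ annihilated by some $g_i\in\partial f_i(p)$, $i\leq m$. Let $B$ be the closed ball of radius $2\rho$ about $p$. For large $k$ the tuple $f^k$ is thus $V$-regular at every point of $B$, and (C2) gives
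\begin{equation}\label{eq:expand}
|f^k(q)-f^k(q')|\geq c|q-q'|\qquad\text{for } q,q'\in B \text{ with } q-q'\in V.
\end{equation}

Let $|q-p|\leq\rho$, and let $O\subset\R^m$ be the open ball of radius $c\rho$ about $f^k(q)$. By \eqref{eq:expand}, the map $v\mapsto f^k(q+v)$ is injective on the ball $\{v\in V\setsep |v|\leq\rho\}$ and sends its boundary outside $O$. By invariance of domain, the image of this ball meets $O$ in a nonempty relatively clopen set, so it contains $O$. Hence, if $|f^k(q)-f(p)|<c\rho$, there is $v\in V$ with
\[
f^k(q+v)=f(p)\qquad\text{and}\qquad |v|\leq c^{-1}|f^k(q)-f(p)|.
\]
Taking $q=p$ proves (c).

For (a), take $f^k=f$. Let $U$ be the set of all $q$ with $|q-p|<\rho$ and $|f(q)-f(p)|<c\rho$, and put $\pi(q)=q+v$. By \eqref{eq:expand}, $\pi(q)$ is the only point of $(q+V)\cap B$ at which $f$ equals $f(p)$. This gives the last assertion of (a) and, by compactness of $B$, the continuity of $\pi$.

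For (b), note that $v_t:=\pi(p+tw)-(p+tw)\in V$ is $O(t)$. By (C3), any cluster point $v$ of $v_t/t$ as $t\to0+$ satisfies $f'(p;w+v)=0$.
\end{proof}

\section{Twins of a vector}\label{s:twins}

Let $F$ be a linear subspace of a Banach space $X$. We call $z\in X$ a \emph{twin of $e\in X$ over $F$} if
\[
\|y+tz\|=\|y+te\|\qquad\text{for all } y\in F \text{ and } t\in\R.
\]
We call $(z_n)_{n\geq1}$ a \emph{sequence of twins of $e$ over $F$} if each $z_n$ is a twin of $e$ over $F+\spn\{z_k\setsep k<n\}$. This property passes to subsequences. It implies that $\|z_n\|=\|e\|$ and that $\|z_m-z_n\|=\|e-z_n\|$ for $n<m$.

The assumption on the density enters only through the following lemma.

\begin{lemma}\label{l:twins}
Let $X$ be a Banach space with $\dens X>\cc$ and without infinite equilateral sets. Then there are a linear subspace $Y\subset X$, not necessarily closed, a vector $e\in X\setminus Y$ and a nonempty set $\Lambda\subset(0,\infty)$ such that every $\lambda\in\Lambda$ has the following properties.
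\begin{enumerate}[(i)]
\item The set $\Lambda\cap(\lambda-\varepsilon,\lambda)$ is uncountable for every $\varepsilon>0$.
\item $\dist(e,Y)<1/\lambda$.
\item For every finite-dimensional subspace $F\subset Y$, the space $Y$ contains a sequence $(z_n)$ of twins of $e$ over $F$ with $\|e-z_n\|\to1/\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a countable set $D\subset X$, call two points of $X$ \emph{$D$-equivalent} if none of the functions $\|\cdot-y\|$, $y\in D$, separates them. There are at most $\cc$ equivalence classes, and we fix a set $R(D)$ of representatives. Since $\cc^\omega=\cc$, closing off in $\omega_1$ steps gives a linear subspace $A\subset X$ of cardinality at most $\cc$ such that $R(D)\subset A$ for every countable $D\subset A$. Choose $e\in X\setminus A$.

By recursion on $\alpha<\omega_1$, choose $z_\alpha\in A$ which is $D_\alpha$-equivalent to $e$, where $D_\alpha$ is the rational linear span of $\{z_\beta\setsep\beta<\alpha\}$. By continuity and homogeneity, $z_\alpha$ is a twin of $e$ over $Y_\alpha:=\spn\{z_\beta\setsep\beta<\alpha\}$. Put $Y=\bigcup_{\alpha<\omega_1}Y_\alpha\subset A$ and $r_\alpha=\|e-z_\alpha\|>0$. Then $\|z_\beta-z_\alpha\|=r_\alpha$ for $\alpha<\beta$. As $X$ has no infinite equilateral set, no value is taken by infinitely many $r_\alpha$. So the set $S=\{1/r_\alpha\setsep\alpha<\omega_1\}$ is uncountable.

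Let $\Lambda_0$ be the set of all $\lambda>0$ such that $S\cap(\lambda-\varepsilon,\lambda)$ is uncountable for every $\varepsilon>0$. For rational $q$, put $b_q=\sup\{b\geq q\setsep S\cap(q,b)\text{ is countable}\}$. The countable sets $\{s\in S\setsep q<s\leq b_q\}$ cover $S\setminus\Lambda_0$, so $S\setminus\Lambda_0$ is countable. Choose $s_0\in S\cap\Lambda_0$ and put $\Lambda=\Lambda_0\cap(0,s_0)$. Then $\Lambda$ is nonempty and (i) holds. Property (ii) holds because $1/s_0$ is one of the numbers $r_\alpha$.

Finally, if $\lambda\in\Lambda$, every neighbourhood of $1/\lambda$ contains $r_\alpha$ for uncountably many $\alpha$. Given $F$, we can therefore choose $\alpha_1<\alpha_2<\cdots$ with $F\subset Y_{\alpha_1}$ and $r_{\alpha_n}\to1/\lambda$. The sequence $(z_{\alpha_n})$ proves (iii).
\end{proof}

\section{Infinite equilateral sets}\label{s:equilateral}

If $(z_n)$ is a sequence of twins of $e$ and $n<m$, then
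\begin{equation}\label{eq:triangle}
\|e+z_m-2z_n\|\leq\|e-z_n\|+\|z_m-z_n\|=2\|e-z_n\|.
\end{equation}
The first subsection deals with sequences for which this inequality is uniformly strict. In the second one we use asymptotic equality in \eqref{eq:triangle} to extend finite equilateral sets.

\subsection{A fixed point argument}

\begin{proposition}\label{p:strict}
Let $X$ be a Banach space, let $e,u\in X$, and let $(z_n)$ be a sequence of twins of $e$ over $\R u$. Suppose that $\|e-z_n\|\to r>\|e-u\|$ and
\[
\limsup_{n\to\infty}\ \sup_{m>n}\|e+z_m-2z_n\|<2r.
\]
Then $X$ contains an infinite equilateral set.
\end{proposition}

\begin{proof}
We may assume that $r=1$. After discarding finitely many terms, there is $\eta\in(0,1)$ such that
\[
\|e-u\|\leq1-2\eta\qquad\text{and}\qquad\|e+z_m-2z_n\|\leq2-8\eta\quad\text{for } n<m.
\]
Put $M=1+\|e\|+\|u\|$ and $\theta=\eta/(4M)$. Passing to a subsequence, we may assume that $\big|\|e-z_n\|-1\big|\leq\theta^{2n+2}\leq\eta$ for all $n$.

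Let $Q$ be the compact convex set of all families of real numbers $s_n$ ($n\geq1$) and $t_{nm}$ ($1\leq n<m$) with $|s_n|\leq\theta^{2n+1}$ and $|t_{nm}|\leq\theta^{2m}$, in the product topology. Define continuous functions on $Q$ by
\begin{gather*}
x_n=z_n+s_n(z_n-u)-\sum_{j>n}t_{nj}z_j,\\
G_n=\|e-x_n\|-1,\qquad G_{nm}=\|x_m-x_n\|-\|e-x_n\|.
\end{gather*}
For $n\leq m$ we have
\begin{equation}\label{eq:tails}
\sum_{j>m}\|t_{nj}z_j\|\leq2M\theta^{2m+2}\leq M\theta^{2m+1},\qquad\|x_m-z_m\|\leq2M\theta^{2m+1}.
\end{equation}
We \emph{claim} that $G_n$ has the sign of $s_n$ when $|s_n|=\theta^{2n+1}$, and that $G_{nm}$ has the sign of $t_{nm}$ when $|t_{nm}|=\theta^{2m}$.

The convex function $\varphi(s)=\|e-z_n-s(z_n-u)\|$ satisfies $\varphi(0)-\varphi(-1)\geq\eta$. Hence $(\varphi(s)-\varphi(0))/s\geq\eta$ for $0<|s|\leq1$. By \eqref{eq:tails}, $G_n$ differs from $\varphi(s_n)-\varphi(0)$ by at most $3M\theta^{2n+2}<\eta\theta^{2n+1}$. This proves the first half of the claim.

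Now let $n<m$, and put $t=t_{nm}$ and $y=z_n+s_n(z_n-u)-\sum_{n<j<m}t_{nj}z_j$. By \eqref{eq:tails}, $G_{nm}$ differs by at most $4M\theta^{2m+1}=\eta\theta^{2m}$ from
\[
D:=\|(1+t)z_m-y\|-\|e-y+tz_m\|=\|e-y+te\|-\|e-y+tz_m\|.
\]
The second equality holds because $z_m$ is a twin of $e$ over a space containing $y$. Both $e-y+te$ and $e-y+tz_m$ lie within $2M\theta^3+M\theta^4\leq\eta$ of $e-z_n$. By (C2) and the Hahn--Banach theorem, $D=t\,g(e-z_m)$, where $g$ norms a vector lying within $\eta$ of $e-z_n$. Thus $g(e-z_n)\geq1-3\eta$, and
\[
g(e-z_m)=2g(e-z_n)-g(e+z_m-2z_n)\geq2\eta .
\]
This proves the second half of the claim.

Consider the continuous self-map of $Q$ which replaces $s_n$ by $s_n-G_n$ and $t_{nm}$ by $t_{nm}-G_{nm}$, and then truncates each coordinate to its interval. By the Schauder--Tychonoff theorem it has a fixed point. If one of the functions $G_n$, $G_{nm}$ were positive there, the corresponding coordinate would be the left endpoint of its interval, contrary to the claim. Negative values are excluded in the same way. So at the fixed point $\|x_m-x_n\|=\|e-x_n\|=1$ for all $n<m$.
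\end{proof}

\subsection{Adding one point at a time}

Throughout this subsection $X$, $Y$, $e$ and $\Lambda$ are as in Lemma~\ref{l:twins}. In particular, $X$ has no infinite equilateral set. For $x_1,\dots,x_m\in Y$ we consider the following side condition.
\begin{itemize}
\item[(P)] There are $\lambda\in\Lambda$, a point $p\in\lambda e+Y$ and an $m$-dimensional subspace $V\subset Y$ such that $\|p-x_i\|=1$ for $i\leq m$, and $V\cap\bigcap_{i\leq m}\ker g_i=\{0\}$ whenever $g_i$ norms $p-x_i$ for each $i\leq m$.
\end{itemize}

\begin{proposition}\label{p:extend}
Let $m\geq0$, and let $x_1,\dots,x_m\in Y$ satisfy \textup{(P)}. Then there is $x_{m+1}\in Y$ such that $\|x_{m+1}-x_i\|=1$ for $i\leq m$ and $x_1,\dots,x_{m+1}$ satisfy \textup{(P)}.
\end{proposition}

A point at distance $1$ from all $x_i$ is easy to find: replace $e$ by a twin in the expression for $p$. The work lies in recovering (P).

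\begin{proof}
Let $\lambda$, $p$ and $V$ witness (P). By Lemma~\ref{l:twins}(ii) there is $u\in Y$ with $\|e-u\|<1/\lambda$. Let $F\subset Y$ be a finite-dimensional subspace containing $V$ and the vectors $u$, $p-\lambda e$, $x_1,\dots,x_m$. On $E_0=F\oplus\R e$ define $f_i(w)=\|w-x_i\|$. By the Hahn--Banach theorem, $f=(f_1,\dots,f_m)$ is $V$-regular at $p$.

\smallskip
\emph{Step 1: choice of the level.} Let $\pi$ be given by Lemma~\ref{l:implicit}(a). For $\mu$ in a small open interval about $\lambda$ put
\[
\gamma(\mu)=\pi\big(p+(\mu-\lambda)e\big)\in\mu e+F.
\]
Then $\gamma(\mu)$ lies in the domain of $\pi$, $f(\gamma(\mu))=f(p)$, and $f$ is $V$-regular at $\gamma(\mu)$. By Lemma~\ref{l:implicit}(b) there are $a_\pm\in\pm e+V$, depending on $\mu$, with $f'(\gamma(\mu);a_\pm)=0$. Consequently,
\[
\gamma(\mu\pm t)=\pi(\gamma(\mu)+ta_\pm)=\gamma(\mu)+ta_\pm+o(t)\qquad\text{as } t\to0+.
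\]
So $\gamma$ has right derivative $a_+$ and left derivative $-a_-$ at $\mu$. If they differ, then for some coordinate $\gamma_j$ of $\gamma$ in a fixed basis and some rational $s$, the function $\nu\mapsto\gamma_j(\nu)-s\nu$ has a strict local extremum at $\mu$. A real function on an interval has only countably many points of strict local extremum. By Lemma~\ref{l:twins}(i), we can thus find $\mu\in\Lambda$ with $\mu<\lambda$ at which $a_-=-a_+$.

Replace $\lambda$ and $p$ by $\mu$ and $\gamma(\mu)$, and put $r=1/\lambda$ and $a=a_+$. We still have $\|e-u\|<r$, $p\in\lambda e+F$ and $f(p)=(1,\dots,1)$, and $f$ is $V$-regular at $p$. In addition $f'(p;a)=f'(p;-a)=0$, so
\begin{equation}\label{eq:a}
a\in e+V\qquad\text{and}\qquad g(a)=0\quad\text{for all } g\in\partial f_i(p),\ i\leq m.
\end{equation}

\smallskip
\emph{Step 2: a limit seminorm and a new direction.} The limiting procedure below is the one used for spreading models \cite{BS}. Let $(z_n)$ be a sequence in $Y$ of twins of $e$ over $F$ with $\|e-z_n\|\to r$. Passing to a subsequence, we may assume that $\lim_n\|w+tz_n\|$ exists for all $w\in E_0$ and $t\in\R$. By Proposition~\ref{p:strict} and \eqref{eq:triangle}, there are indices $n_1(k)<n_2(k)<n_3(k)$ such that $n_1(k)\to\infty$ and
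\[
\|e+z_{n_3(k)}-2z_{n_2(k)}\|\to2r.
\]

Let $E=E_0\oplus\R^3$, and let $\zeta_1,\zeta_2,\zeta_3$ be a basis of the second summand. Let $J_k\colon E\to X$ be the linear map which is the identity on $E_0$ and sends $\zeta_j$ to $z_{n_j(k)}$. We may assume that the seminorms $N_k(w)=\|J_kw\|$ converge pointwise to a seminorm $N$ on $E$. Writing $d=e-\zeta_2$, we have
\begin{gather}
N(w+t\zeta_1)=N(w+t\zeta_2)=N(w+t\zeta_3)\qquad\text{for } w\in E_0,\ t\in\R,\label{eq:same}\\
N(d)=N(\zeta_3-\zeta_2)=r,\qquad N(d+\zeta_3-\zeta_2)=2r.\label{eq:flat}
\end{gather}
Extend $f_i$ to $E$ by $f_i(w)=N(w-x_i)$. A subgradient of the extension at $p$ restricts to a subgradient of the original function. Hence $f$ remains $V$-regular at $p$, and \eqref{eq:a} remains true.

Take $g\in\partial N(d+\zeta_3-\zeta_2)$. By \eqref{eq:flat}, $g\in\partial N(d)$ and $g(\zeta_3-\zeta_2)=r\neq0$. So there are $j\in\{2,3\}$ and $\sigma\in\{-1,1\}$ with $\sigma g(\zeta_j-\zeta_1)>0$. By Lemma~\ref{l:implicit}(b) there is $v\in V$ with $f'(p;\sigma\zeta_1+v)=0$. By \eqref{eq:same}, also $f'(p;\sigma\zeta_j+v)=0$.

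If $g(\sigma\zeta_j+v)>0$, put $T=\sigma\zeta_j+v$ and $\tau=0$. Otherwise $g(\sigma\zeta_1+v)<0$, and we put $T=\sigma\zeta_1+v$ and $\tau=2$. In both cases
\begin{equation}\label{eq:T}
f'(p;T)=0,\qquad\kappa:=N'\big(d;(1-\tau)T\big)>0,\qquad\tau T\in F+\R\zeta_1.
\end{equation}
The space $W=V\oplus\R T$ has dimension $m+1$ and is contained in $F\oplus\R^3$.

\smallskip
\emph{Step 3: the extension for the limit seminorm.} From now on, $\pi$ is the map of Lemma~\ref{l:implicit}(a) for the tuple $f$ on $E$ and the present point $p$. Put $b=-\lambda\kappa a$. By \eqref{eq:a} and \eqref{eq:T}, $f'(p;b+sT)=0$ for all $s\geq0$. Therefore
\[
P(t,s):=\pi\big(p+t(b+sT)\big)=p+t(b+sT)+o(t)\qquad\text{as } t\to0+,
\]
uniformly in $s\in[0,2]$. The coefficient of $e$ in $P(t,s)$ is exactly $\lambda_t:=\lambda(1-\kappa t)$. Put
\[
\xi_t=P(t,\tau)-\lambda_td,
\]
which is $P(t,\tau)$ with $e$ replaced by $\zeta_2$. Then, uniformly in $s\in[0,2]$,
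\[
P(t,s)-\xi_t=\lambda d+tw_s+o(t),\qquad\text{where } w_s=-\lambda\kappa d+(s-\tau)T.
\]
Every element of $\partial N(\lambda d)=\partial N(d)$ takes the value $1$ at $\lambda d$. Also, $s-\tau=|s-\tau|(1-\tau)$ for $s\in[0,2]$. Hence $N'(\lambda d;w_s)=\kappa(|s-\tau|-1)=\kappa(1-\tau)(s-1)$, and
\[
N\big(P(t,s)-\xi_t\big)=1+t\kappa(1-\tau)(s-1)+o(t)
\]
uniformly in $s\in[0,2]$. For small $t>0$, the intermediate value theorem gives $s_t\in[0,2]$ at which the left-hand side equals $1$. Necessarily $s_t\to1$ as $t\to0+$. So the points $p_t=P(t,s_t)$ satisfy
\begin{equation}\label{eq:pt}
p_t=p+t(b+T)+o(t),\qquad p_t-\xi_t=\lambda d+tw_1+o(t),
\end{equation}
and the tuple $H_t=(f_1,\dots,f_m,N(\cdot-\xi_t))$ takes the value $(1,\dots,1)$ at $p_t$.

We \emph{claim} that $H_t$ is $W$-regular at $p_t$ for all small $t>0$. If not, there are $t_l\to0+$, functionals $g_i^l\in\partial f_i(p_{t_l})$ and $h^l\in\partial N(p_{t_l}-\xi_{t_l})$, and for each $l$ a Euclidean unit vector of $W$ annihilated by $g_1^l,\dots,g_m^l,h^l$. By (C1) we may assume that $g_i^l\to g_i\in\partial f_i(p)$, that $h^l\to h\in\partial N(\lambda d)$, and that $g_1,\dots,g_m,h$ annihilate a nonzero vector $v_0+cT$, where $v_0\in V$ and $c\in\R$. By (C3) and \eqref{eq:pt},
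\[
g_i(b+T)=f_i'(p;b+T)=0\qquad\text{and}\qquad h(w_1)=N'(\lambda d;w_1)=0.
\]
The first equality and \eqref{eq:a} give $g_i(T)=0$. So $g_i(v_0)=0$ for all $i$, and $v_0=0$ by $V$-regularity. It follows that $c\neq0$ and $h(T)=0$. But then $h(w_1)=-\kappa\neq0$. This contradiction proves the claim.

By Lemma~\ref{l:twins}(i), we can now fix a small $t>0$ such that $\lambda_t\in\Lambda$ and $H_t$ is $W$-regular at $p_t$.

\smallskip
\emph{Step 4: return to $X$.} Put $q=P(t,\tau)$. By \eqref{eq:T}, $q\in\lambda_te+F+\R\zeta_1$. Moreover, $f(q)=(1,\dots,1)$ and $f$ is $V$-regular at $q$. Apply Lemma~\ref{l:implicit}(c) at $q$ to the functions $N_k(\cdot-x_i)$. For large $k$ we get $q^k\in q+V$ such that $q^k\to q$ and $N_k(q^k-x_i)=1$ for $i\leq m$. The points $\xi^k=q^k-\lambda_td$ converge to $\xi_t$, so the tuples
\[
H^k=\big(N_k(\cdot-x_1),\dots,N_k(\cdot-x_m),N_k(\cdot-\xi^k)\big)
\]
converge pointwise to $H_t$. By Lemma~\ref{l:implicit}(c) again, we can fix $k$ and $p^k\in p_t+W$ such that $H^k(p^k)=(1,\dots,1)$ and $H^k$ is $W$-regular at $p^k$. Define
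\[
x_{m+1}=J_k\xi^k,\qquad p'=J_kp^k,\qquad V'=J_kW.
\]

We have $J_kq^k=\lambda_te+y$ for some $y\in F+\R z_{n_1(k)}$, and $x_{m+1}=\lambda_tz_{n_2(k)}+y\in Y$. Since $z_{n_2(k)}$ is a twin of $e$ over $F+\R z_{n_1(k)}$,
\[
\|x_{m+1}-x_i\|=\|\lambda_te+y-x_i\|=N_k(q^k-x_i)=1\qquad\text{for } i\leq m.
\]
Further, $p'\in\lambda_te+Y$, $V'\subset Y$ and $\|p'-x_i\|=1$ for $i\leq m+1$. If $g_i$ norms $p'-x_i$, then $g_i\circ J_k$ is a subgradient at $p^k$ of the $i$-th entry of $H^k$. So no nonzero vector of $W$ is annihilated by all the functionals $g_i\circ J_k$. This shows both that $\dim V'=m+1$ and that $V'\cap\bigcap_{i\leq m+1}\ker g_i=\{0\}$. Thus $\lambda_t$, $p'$ and $V'$ witness (P) for $x_1,\dots,x_{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main1}]
Suppose that $\dens X>\cc$ and that $X$ has no infinite equilateral set. Take $Y$, $e$ and $\Lambda$ from Lemma~\ref{l:twins}. The empty sequence satisfies (P), with any $\lambda\in\Lambda$, $p=\lambda e$ and $V=\{0\}$. Repeated application of Proposition~\ref{p:extend} produces $x_1,x_2,\dots$ with $\|x_i-x_j\|=1$ for $i\neq j$, a contradiction.
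\end{proof}

\section{Equilateral sets under equivalent norms}\label{s:renorm}

The space in Theorem~\ref{t:main2} is a generic Banach space in the sense of \cite{LAT}. Amalgamations which make one difference of vectors close to a multiple of an average of other differences were used in \cite{LAT} and \cite{Lopez} in the study of biorthogonal systems. What we add is the observation that, when the multiple is $\frac12$, such a relation rules out uncountable equilateral sets for all equivalent norms at once.

A condition $p\in\mathbb P$ consists of a finite set $D_p\subset\omega_1$ and functions $f^p_\alpha\colon D_p\to\{-1,0,1\}$, $\alpha\in D_p$, such that $f_\alpha^p(\alpha)=1$ and $f_\alpha^p(\beta)=0$ for $\beta<\alpha$. We regard these functions as linear functionals on $\R^{D_p}$. By their triangular form, $\|y\|_p=\max_\alpha|f^p_\alpha(y)|$ is a norm. We put $q\leq p$ if
\begin{itemize}
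\item $D_q\supset D_p$, and $f_\alpha^q$ extends $f_\alpha^p$ for $\alpha\in D_p$;
\item for every $\alpha\in D_q$, the restriction of $f_\alpha^q$ to $D_p$ is either zero or $\pm f_\beta^p$ for some $\beta\in D_p$.
\end{itemize}
This is a partial order, and $q\leq p$ implies that $\|\cdot\|_q$ extends $\|\cdot\|_p$. Any $\gamma\notin D_p$ can be added to the domain: extend the old functions by zero, and let $f_\gamma$ be the characteristic function of $\{\gamma\}$.

Call conditions $p_0,\dots,p_l$ \emph{aligned} if $D_{p_j}=R\cup P_j$, where $R<P_0<\dots<P_l$, and the increasing bijection $\alpha\mapsto\alpha_j$ from $D_{p_0}$ onto $D_{p_j}$ carries $p_0$ to $p_j$ for each $j$. For $y\in\R^{D_{p_0}}$ we then write $y_j$ for its copy in $\R^{D_{p_j}}$.

\begin{lemma}\label{l:amalgam}
Let $n\geq1$. Any aligned conditions $p_0,\dots,p_{2n+1}$ have a common extension $q$ such that, for every $y\in\R^{D_{p_0}}$,
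\[
\Big\|y_1-y_0-\frac1{2n}\sum_{i=1}^n(y_{2i}-y_{2i+1})\Big\|_q\leq\frac{\|y\|_{p_0}}{2n}.
\]
\end{lemma}

\begin{proof}
Define a matrix $(s_{ij})_{0\leq i,j\leq2n+1}$ as follows. All entries on the diagonal and in row $0$ equal $1$, $s_{1j}=(-1)^j$ for $j\geq2$, and the remaining entries are zero. Let $D_q=\bigcup_jD_{p_j}$. For $\beta\in D_{p_0}$ and all $i,j$ put
\[
f^q_\alpha(\beta_j)=f_\alpha^{p_0}(\beta)\quad\text{if }\alpha\in R,\qquad
f^q_{\alpha_i}(\beta_j)=s_{ij}f_\alpha^{p_0}(\beta)\quad\text{if }\alpha\in P_0.
\]
The second formula is unambiguous for $\beta\in R$, because $f_\alpha^{p_0}$ vanishes on $R$ when $\alpha\in P_0$. The matrix is upper triangular, with unit diagonal and entries in $\{-1,0,1\}$. Hence $q$ is a condition extending every $p_j$.

Write the vector in the statement as $w=\sum_jc_jy_j$. Since $\sum_jc_j=0$, we have $f_\alpha^q(w)=0$ for $\alpha\in R$. For $\alpha\in P_0$ we have $f^q_{\alpha_i}(w)=f_\alpha^{p_0}(y)\sum_js_{ij}c_j$. The last sum is $0$ for $i\in\{0,1\}$ and $\pm\frac1{2n}$ for $i\geq2$.
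\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main2}]
By the $\Delta$-system lemma, every $\omega_1$-sequence of conditions contains arbitrarily long finite aligned subsequences. So $\mathbb P$ is ccc by Lemma~\ref{l:amalgam}, and it preserves $\omega_1$. In a generic extension, the norms $\|\cdot\|_p$ with $p$ in the generic filter define a norm on $c_{00}(\omega_1)$. Let $X$ be the completion. The basis vectors are at mutual distances at least $1$, so $\dens X=\omega_1$.

Give $X^d$ the maximum norm. We \emph{claim} that for every bounded family $(x_\xi)_{\xi<\omega_1}$ in $X^d$ and every rational $\varepsilon>0$, there are $n$ and distinct $\xi_0,\dots,\xi_{2n+1}$ with
\begin{equation}\label{eq:half}
\Big\|x_{\xi_1}-x_{\xi_0}-\frac1{2n}\sum_{i=1}^n(x_{\xi_{2i}}-x_{\xi_{2i+1}})\Big\|<\varepsilon.
\end{equation}
The absolute values of the coefficients add up to $3$. By approximation, it is therefore enough to treat families of $d$-tuples of finitely supported rational vectors.

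Suppose that $p$ forces $(\dot x_\xi)$ to be such a family, bounded by $M\in\N$. Fix $n>M/\varepsilon$. For each $\xi$ choose $p_\xi\leq p$ which decides $\dot x_\xi$ and whose domain contains the supports of its entries. Up to increasing bijections of domains, there are only countably many pairs formed by a condition and a rational $d$-tuple on its domain. So we can find distinct $\xi_0,\dots,\xi_{2n+1}$ such that the conditions $p_{\xi_j}$ are aligned and the decided tuples are copies of one another. The condition $q\leq p$ given by Lemma~\ref{l:amalgam} forces \eqref{eq:half}. The claim follows by genericity.

Now consider an equivalent norm on $X^d$, at most $L$ times the maximum norm, and an uncountable bounded set $A$. Apply the claim to $\omega_1$ distinct points of $A$. In the new norm, the distance between $x_{\xi_0}$ and $x_{\xi_1}$ is at most $\frac12\diam A+L\varepsilon$. Since $\varepsilon$ can be arbitrarily small, the proof is complete.
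\end{proof}

\section{Remarks and questions}

Theorem~\ref{t:main1} settles the case of $\ell_1(\kappa)$, which was singled out in \cite{KW}.

\begin{corollary}
The space $\ell_1(\kappa)$ has an equivalent norm without infinite equilateral sets if and only if $\kappa\leq\cc$.
\end{corollary}

\begin{proof}
For $\kappa\leq\cc$, restrict the norm constructed on $\ell_1([0,1])$ in \cite{KW}. For $\kappa>\cc$, apply Theorem~\ref{t:main1}.
\end{proof}

The classical colouring by first differences shows that the bound $2^\cc$ cannot be lowered for metric spaces.

\begin{example}\label{e:metric}
Let $\rho\colon\cc\to[1,2]$ be injective. For distinct $x,y\in\{0,1\}^\cc$, let their distance be $\rho(\alpha)$, where $\alpha$ is the first coordinate at which they differ. This gives a complete metric space of density $2^\cc$ without an equilateral triple.
\end{example}

The constant $\frac12$ in Theorem~\ref{t:main2} is optimal by the Riesz lemma. The theorem also shows that no equivalent norm on $X^d$ admits an uncountable $(1+\varepsilon)$-separated set of unit vectors, for any $\varepsilon>0$. In contrast, $C(K)\oplus_\infty C(K)$ always contains an equilateral set of cardinality $\dens C(K)$ when $K$ is an infinite compact space \cite[Theorem 11]{CKV}. So that result cannot be extended in ZFC to all Banach spaces, even if renorming is allowed.

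Theorem~\ref{t:main1} produces a countable set, and we make no claim about the version of Question~\ref{q:gap} for uncountable equilateral sets. Its proof uses completeness only in Proposition~\ref{p:strict}, where the points are sums of infinite series.

\begin{question}
Does every normed space of cardinality greater than $\cc$ contain an infinite equilateral set?
\end{question}

The examples in \cite{KW} are built from injective compact operators, and such an operator exists on $X$ only if $X^*$ is weak$^*$ separable. This property implies $\dens X\leq\cc$, so a positive answer to our last question would strengthen Theorem~\ref{t:main1}.

\begin{question}
Must a Banach space without infinite equilateral sets have a weak$^*$ separable dual?
\end{question}

\end{document}
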